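\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\title[Typical critical orbits]{Typical critical orbits and the geometry of cubic bifurcation currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\mubif}{\mu_{\rm bif}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Int}{Int}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{defi}[prop]{Definition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theo}{Theorem}

\begin{document}

\begin{abstract}
We give a short proof of Dujardin's theorem that the bifurcation measure of cubic polynomials has no local product structure. We show that every uniformly woven piece of the bifurcation current of one critical point has zero intersection with the current of the other. The tools are Green's formula and the Ma\~n\'e--Sad--Sullivan theorem. We also recover the accompanying results on laminarity and genus.
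\end{abstract}

\maketitle

\section{Introduction}

Bifurcation currents, introduced by DeMarco \cite{demarco}, describe the bifurcation locus of a family of rational maps in measurable terms. For cubic polynomials, the basic results on their geometry are due to Dujardin \cite{du}. He showed that these currents are made of holomorphic disks wherever one critical point is passive, and that the bifurcation measure nevertheless does not arise by intersecting such disks. This non laminarity theorem comes at the end of a long chain of arguments. Our purpose is to prove it directly.

\medskip

Let us fix notation. For $\la=(c,v)\in\cc^2$ put $f_\la(z)=z^3-3c^2z+2c^3+v$. Let $G_\la$ be its Green function and $J_\la$ its Julia set. The critical points $\pm c$ give rise to the functions $G^\pm(\la)=G_\la(\pm c)$, the currents $T^\pm=dd^cG^\pm$, and the {\em bifurcation measure} $\mubif=T^+\wedge T^-$. We write $\C^\pm=\set{G^\pm=0}$, so that $\C=\C^+\cap\C^-$ is the connectedness locus.

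A current is {\em uniformly woven} if it is locally an integral of analytic curves, which may cross each other. Local product structure of $\mubif$ on a set of positive measure, even in the weakest sense considered in \cite{du}, requires uniformly woven currents $S^\pm\leq T^\pm$ on some open set with $S^+\wedge S^-\neq0$. The following result thus contains \cite[Theorem 4]{du}.

\begin{theo}\label{theo:main}
Let $S\leq T^+$ be a uniformly woven current in an open subset of $\cc^2$. Then $S\wedge T^-=0$. In particular, $\mubif$ has local product structure on no set of positive measure.
\end{theo}

The proof has two steps. Call $\la$ {\em typical} if the closure of the orbit of $c$ contains $J_\la$. An integration by parts shows that almost every parameter is typical for the trace measure of $T^+$ (Corollary \ref{cor:typical}). Next, a disk in which typical parameters are dense is stable (Proposition \ref{prop:disk}). By Fubini's theorem, $G^-$ is then harmonic along almost every curve of $S$.

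\medskip

The idea that a dense critical orbit is an obstruction to product structure comes from \cite{du}. There, density is only available at $\mubif$-generic parameters, where Dujardin and Favre \cite{df} obtain it by way of external rays and the topological Collet--Eckmann property. To use it, one proves that generic curves leave $\C$, identifies them with wringing curves, and shows that they carry Cantor Julia sets. The last point depends on a symbolic decomposition of $T^+$ based on \cite{dds}, and on the tableau theory of Branner and Hubbard \cite{bh2}. Working with the trace measure of $T^+$ removes the need for all of this.

Both of our steps have relatives in the literature. The first is a mixing statement, in the spirit of the theorem of Bedford and Smillie \cite{bs} for H\'enon maps. De Th\'elin \cite{dt2} has proved exponential mixing for bifurcation measures, and generic critical orbits of unicritical polynomials were studied in \cite{gs, sm}. The second step uses the known fact that, in a compact invariant family of graphs, a graph through a repelling periodic point is periodic; see \cite[Lemma 2.5]{bbd} and \cite[\S 3]{bjx}. Ji and Xie \cite{jx} use a related conflict between woven currents and bifurcations to bound the genus of dynatomic curves from below.

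\medskip

For completeness we also prove the other theorems announced in \cite{du}. Let $\Per^\pm(n,k)$ be the divisor defined by $f_\la^n(\pm c)=f_\la^k(\pm c)$. The next statement is \cite[Theorem 5]{du}, in the precise form given in \cite[\S 5.3]{du}.

\begin{theo}\label{theo:genus}
Let $0\leq k(n)<n$, and decompose $\Per^\pm(n,k(n))=\sum_i m_{i,n}V_{i,n}$ into irreducible components. Then $3^{-n}\sum_i m_{i,n}\,\mathrm{genus}(V_{i,n})\to\infty$, where the genus is the geometric one.
\end{theo}

Finally, here are Theorems 1 and 2 of \cite{du}.

\begin{theo}\label{theo:lamin}
\begin{enumerate}
\item[i.] Outside $\C$, the current $T^+$ is uniformly laminar. On each Branner--Hubbard slice, its transverse measure is carried by the point components of $\C^+$.
\item[ii.] In $\Int(\C^-)$, the current $T^+$ is laminar. It is uniformly laminar wherever $-c$ is attracted by an attracting cycle.
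\end{enumerate}
\end{theo}

The assertion on the transverse measure is the hard one in \cite{du}. Given the description of the slices in \cite{bh2}, it now follows in a few lines from Corollary \ref{cor:typical}. Both uniform laminarity statements come from a single surgery. For Theorem \ref{theo:genus}, and for laminarity in $\Int(\C^-)$, we follow Dujardin's method.

\medskip

The plan is as follows. Section \ref{sec:prel} collects classical facts. Theorem \ref{theo:main} is proved in Section \ref{sec:typical} and \S\S\ref{subs:disk}--\ref{subs:product}, independently of what comes after. Theorem \ref{theo:genus} is deduced in \S\ref{subs:genus}, and Section \ref{sec:lamin} is devoted to Theorem \ref{theo:lamin}.

\section{Preliminaries}\label{sec:prel}

\subsection{Green functions and stability}

The function $G_\la(z)=\lim 3^{-n}\log^+|f_\la^n(z)|$ is continuous and plurisubharmonic in $(\la,z)$, and pluriharmonic where it is positive. It vanishes exactly on the filled Julia set $K_\la$, and
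\begin{equation}\label{eq:green}
G_\la\circ f_\la=3G_\la,\qquad G_\la(z)=\log^+|z|+O(1),
\end{equation}
where the $O(1)$ is uniform in $z$ and locally uniform in $\la$. The equilibrium measure $\mu_\la=\frac1{2\pi}\Delta G_\la$ has support $J_\la$. Throughout, $\Delta$ is the Euclidean Laplacian and $dd^c=\frac i\pi\partial\bar\partial$.

By a {\em family} we mean a holomorphic map from an open set $\Lambda\subset\cc^k$ to the parameter space $\cc^2$. We keep the same notation for objects pulled back to $\Lambda$, and we put
$$a_n(\la)=f_\la^n(c).$$
A family is {\em stable} if both sequences $f_\la^n(\pm c)$ are normal. In that case $-c$ escapes everywhere or nowhere on each component of $\Lambda$, so $G^-$ is pluriharmonic. The one nontrivial dynamical result needed for Theorem \ref{theo:main} is the following; see \cite[Theorem 4.2]{mcm}.

\begin{thm}[Ma\~n\'e--Sad--Sullivan \cite{mss}, Lyubich \cite{ly}]\label{thm:mss}
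A family is stable if and only if the number of attracting cycles is locally constant.
\end{thm}

\subsection{Woven and laminar currents}\label{subs:currents}

A positive closed current $S$ in an open subset of $\cc^2$ is {\em uniformly woven} if locally
\begin{equation}\label{eq:woven}
S=\int[V]\,d\nu(V),
\end{equation}
where $\nu$ is a positive measure on a set of analytic curves of bounded area. It is {\em uniformly laminar} if, in suitable local coordinates, the curves can be taken to be pairwise disjoint graphs. It is {\em laminar} if it is an integral of holomorphic disks, of arbitrary sizes, no two of which have an isolated intersection.

For a continuous plurisubharmonic function $u$, the product $S\wedge dd^cu=dd^c(uS)$ is a positive measure. If $0\leq S^-\leq T^-$ is closed, the local potentials of $S^-$ and $T^--S^-$ are upper semicontinuous and have continuous sum. Hence they are continuous, and
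\begin{equation}\label{eq:monotone}
0\leq S\wedge S^-\leq S\wedge T^-.
\end{equation}

\section{Typical critical orbits}\label{sec:typical}

In this section we fix a family over $\Lambda\subset\cc^k$ and write $g=G^+$ and $\sigma=\Delta g$. Up to a constant factor, $\sigma$ is the trace measure of $dd^cG^+$. We first show that on any set of positive $\sigma$-measure, the point $a_n(\la)$ becomes distributed according to $\mu_\la$.

\begin{prop}\label{prop:mixing}
Let $\psi\in C_c^\infty(\cc)$ and $m(\la)=\int\psi\,d\mu_\la$. Then for every $\phi\in L^1(\sigma)$,
$$\int\phi\,\psi(a_n)\,d\sigma\longrightarrow\int\phi\,m\,d\sigma.$$
\end{prop}

\begin{proof}
Put $u_n=\psi\circ a_n$. These functions are smooth and uniformly bounded, and test functions are dense in $L^1(\sigma)$. So it is enough to prove that $u_n\Delta g\to m\sigma$ as distributions.

We start by moving the Laplacian onto $u_n$, using Green's formula
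$$u_n\Delta g-g\Delta u_n=2\,\mathrm{div}(u_n\nabla g)-\Delta(u_ng).$$
Since $g$ is subharmonic, $\nabla g\in L^1_{\rm loc}$. As for any Sobolev function, $\nabla g=0$ almost everywhere on $\set{g=0}$ \cite[Lemma 7.7]{gt}. At a point where $g>0$ we have $a_n\to\infty$, so $u_n=0$ for large $n$. By dominated convergence, $u_n\nabla g$ and $u_ng$ tend to $0$ in $L^1_{\rm loc}$. It therefore remains to prove that $g\Delta u_n\to m\sigma$.

\medskip

Let $|\partial a_n|^2=\sum_j|\partial a_n/\partial\la_j|^2$, so that $\Delta(U\circ a_n)=(\Delta U)(a_n)\,|\partial a_n|^2$ for any smooth function $U$ on $\cc$. We claim that for every continuous $H$ with compact support in $\Lambda\times\cc$,
\begin{equation}\label{eq:equi}
3^{-n}\int_\Lambda H(\la,a_n(\la))\,|\partial a_n|^2\,dV(\la)\longrightarrow\frac1{2\pi}\int_\Lambda\int_\cc H(\la,z)\,dA(z)\,d\sigma(\la),
\end{equation}
where $dV$ and $dA$ are the Lebesgue measures. Both sides are positive linear forms in $H$, so it suffices to treat products $H=\chi(\la)h(z)$ of test functions. Let $U=\frac1{2\pi}\log|\cdot|*h$ and $\kappa=\frac1{2\pi}\int h\,dA$. Then $\Delta U=h$ and $U=\kappa\log^+|z|+O(1)$. By \eqref{eq:green},
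$$3^{-n}U\circ a_n=\kappa g+O(3^{-n})$$
locally uniformly. Taking Laplacians proves \eqref{eq:equi}.

\medskip

Now $g=3^{-n}G_\la(a_n)$, whence
$$g\Delta u_n=3^{-n}G_\la(a_n)\,(\Delta\psi)(a_n)\,|\partial a_n|^2.$$
Apply \eqref{eq:equi} to $H=\chi(\la)G_\la(z)\Delta\psi(z)$, with $\chi$ a test function. Since $\frac1{2\pi}\int G_\la\Delta\psi\,dA=m(\la)$, we get $g\Delta u_n\to m\sigma$.
\end{proof}

\begin{defi}
A parameter $\la$ is typical if $J_\la\subset\overline{\set{a_n(\la),\ n\geq0}}$.
\end{defi}

Julia sets are uncountable. So at a typical parameter, $c$ neither escapes nor converges to a cycle.

\begin{cor}\label{cor:typical}
In any family, $\sigma$-almost every parameter is typical.
\end{cor}

\begin{proof}
Let $D\subset\cc$ be an open disk, and let $E$ be the closed set of parameters for which the orbit of $c$ avoids $D$. Choose $\psi\geq0$ with $\set{\psi>0}=D$. Then $\psi(a_n)=0$ on $E$ for all $n$. Taking for $\phi$ the indicator function of a compact subset of $E$, we find that $m=0$ $\sigma$-almost everywhere on $E$. But $m(\la)=0$ means that $J_\la\cap D=\emptyset$. To conclude, let $D$ range over a countable basis of $\cc$.
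\end{proof}

\section{Non laminarity}\label{sec:nonlam}

\subsection{Disks of typical parameters}\label{subs:disk}

\begin{prop}\label{prop:disk}
A family $(f_t)_{t\in\dd}$ in which typical parameters are dense is stable.
\end{prop}

\begin{proof}
The continuous function $G^+$ vanishes on a dense set, hence everywhere. Thus $a_n(t)\in K_t$ for all $n$ and $t$, and the sequence $(a_n)$ is locally uniformly bounded.

Let $N\geq1$, and let $X$ be an irreducible component of the curve $\set{(t,z),\ f_t^N(z)=z}$. It is a finite branched cover of $\dd$. Assume that $X$ contains an attracting point. We claim that it contains no repelling point.

Otherwise, since being repelling is an open condition, there is a repelling point $(t_0,z_0)\in X$ with $t_0$ typical. Let $\rho$ be its multiplier under $f_{t_0}^N$. Near this point, $X$ is the graph of a holomorphic function $p$. As $z_0\in J_{t_0}$, some sequence $a_{n_j}(t_0)$ tends to $z_0$. By Montel's theorem we may assume that $a_{n_j}$ converges on $\dd$ to a holomorphic function $\gamma$. Then $\gamma(t_0)=z_0$, and $\gamma(t)\in K_t$ for all $t$.

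If $\gamma(t)-p(t)=\alpha(t-t_0)^q+\cdots$ with $\alpha\neq0$ and $q\geq1$, then for every $l\geq1$,
$$f_t^{lN}(\gamma(t))-p(t)=\rho^l\alpha(t-t_0)^q+\cdots.$$
The left hand side is bounded near $t_0$, uniformly in $l$, while $|\rho|>1$. This violates Cauchy's estimates. So $\gamma=p$ near $t_0$, and by irreducibility $X$ is the graph of $\gamma$.

Hence $\gamma(t)$ is attracting on a nonempty open set, which contains a typical parameter $t_1$. Since $a_{n_j}(t_1)\to\gamma(t_1)$, the orbit of $c$ under $f_{t_1}$ converges to a cycle. This is impossible, and the claim follows.

By the maximum principle applied to the multiplier, all points of $X$ are attracting. They are therefore simple roots of $f_t^N(z)=z$, so $X$ is unramified over $\dd$ and is a graph. In other words, every attracting cycle can be followed as an attracting cycle throughout $\dd$, and two of them never collide. Their number is constant, and Theorem \ref{thm:mss} applies.
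\end{proof}

\subsection{Absence of product structure}\label{subs:product}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The statement is local, so we may write $S$ as in \eqref{eq:woven}. By Corollary \ref{cor:typical} with $\Lambda=\cc^2$, the non typical parameters lie in a Borel set $Z$ of zero trace measure for $T^+$. The trace measure of $S$ is smaller, so
$$\int\mathrm{Area}(V\cap Z)\,d\nu(V)=0.$$
Thus for $\nu$-almost every $V$, typical parameters are dense in every local branch of $V$. Parametrize such a branch by a disk. By Proposition \ref{prop:disk} the resulting family is stable, so $G^-$ is harmonic on it. Hence $dd^c(G^-[V])=0$, and
$$S\wedge T^-=\int dd^c(G^-[V])\,d\nu(V)=0.$$
By \eqref{eq:monotone}, $S\wedge S^-=0$ for every positive closed current $S^-\leq T^-$. This rules out local product structure.
\end{proof}

\subsection{Genus of the curves $\Per^\pm(n,k)$}\label{subs:genus}

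We use the subdivision method of \cite{du03, du04}, together with two facts from \cite{df}. First, the currents $T_n=3^{-n}[\Per^+(n,k(n))]$ converge to $T^+$. Second, $\mubif$ is nonzero and compactly supported.

\begin{proof}[Proof of Theorem \ref{theo:genus}]
The automorphism $(c,v)\mapsto(-c,v+4c^3)$ exchanges the critical points, so we only treat $\Per^+$. Suppose that the normalized genus is bounded along a subsequence.

On $\C^+$ we have $v\in K_\la$, so $|v|=O(1+|c|+|v|^{1/3})$, that is, $|v|=O(1+|c|)$. For small $\varepsilon>0$, both coordinates $x=c+\varepsilon v$ and $y=c-\varepsilon v$ are therefore proper on $\C^+$, which contains all the $V_{i,n}$. Give weight $3^{-n}m_{i,n}$ to the normalization of $V_{i,n}$. Since $\deg\Per^+(n,k(n))=O(3^n)$, the Riemann--Hurwitz formula bounds the total weighted ramification of $x$ and of $y$ independently of $n$.

Cover $\cc$ by the disks of radius $r$ centered on $r\mathbb Z[i]$. For such a disk $D$, call a component of $x^{-1}(D)$ in the normalization {\em good} if it has degree $1$ over $D$. A bad component of degree $e$ has ramification at least $e-1\geq e/2$. So the weighted sum of the degrees of the bad components, over all $D$, is $O(1)$ uniformly in $r$ and $n$. The same holds for $y$.

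In a bidisk $P=D\times D'$, let $S^x_{n,P}$ and $S^y_{n,P}$ be the parts of $T_n$ carried by the good components for $x$ and for $y$. Let $R_{n,P}$ be the part carried by neither. Integrating $i\,dx\wedge d\bar x$ and $i\,dy\wedge d\bar y$ separately gives $\sum_P\mathrm{Mass}(R_{n,P})=O(r^2)$.

By properness, the good components over a given disk are uniformly bounded graphs, so they form a normal family. Extracting limits, we get
$$T^+\leq S^x_P+S^y_P+R_P\quad\text{in }P,\qquad \sum_P\mathrm{Mass}(R_P)=O(r^2),$$
where $R_P$ is positive and closed, and $S_P^x,S_P^y\leq T^+$ are uniformly woven. By Theorem \ref{theo:main}, $\mubif\leq R_P\wedge T^-$ in $P$.

Take a partition of unity $(\chi_P)$ subordinate to the bidisks, with $\|\chi_P\|_{C^2}=O(r^{-2})$. Let $\la_P$ be the center of $P$, and let $\omega$ be a modulus of continuity of $G^-$ near $\supp\mubif$. Summing over the bidisks that meet $\supp\mubif$, we obtain
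$$\mubif(\cc^2)\leq\sum_P\int\big(G^--G^-(\la_P)\big)\,dd^c\chi_P\wedge R_P=O(\omega(r)).$$
Letting $r\to0$ yields $\mubif=0$, a contradiction.
\end{proof}

\section{Laminarity where one critical point is passive}\label{sec:lamin}

\subsection{Slices and approximating curves}\label{subs:slices}

Let $\varphi_\la(z)=z+o(1)$ be the B\"ottcher coordinate. It is univalent on $\set{G_\la>\max(G^+,G^-)}$ and holomorphic in $\la$. Put $\xi^\pm(\la)=\varphi_\la(f_\la(\pm c))$ on $\set{G^\mp<G^\pm}$. The {\em Branner--Hubbard slices} are the components of the fibers of $\xi^-$. We will use three published results.

\begin{enumerate}
\item[(a)] The functions $\xi^\pm$ are submersions, and the components of their fibers are disks \cite{bh1}.
\item[(b)] Let $L$ be a slice and $\la\in\C^+\cap L$. If the component of $\la$ in $\C^+\cap L$ is not a point, then the component of $c$ in $K_\la$ is periodic \cite{bh2}.
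\item[(c)] If $Z_n$ are smooth curves of genus zero in a ball, possibly disconnected, then every limit of $[Z_n]/\mathrm{Area}(Z_n)$ is laminar \cite{dt1}.
\end{enumerate}

On a ball $W\subset\cc^2$, fix $R$ with $\log R>\sup_W\max(G^+,G^-)$. Put $b(\la)=\varphi_\la^{-1}(R)$, and let $Z_n$ be the divisor of $a_n-b$ in $W$. Since $b(\la)\notin K_\la$, the plurisubharmonic functions $3^{-n}\log|a_n-b|$ converge pointwise to $G^+$. They are locally uniformly bounded above, so they converge in $L^1_{\rm loc}$, and
\begin{equation}\label{eq:cv}
3^{-n}[Z_n]\longrightarrow T^+\quad\text{in }W.
\end{equation}

\subsection{Uniform laminarity}

Fix $\la_0\in\supp T^+\subset\partial\C^+$. At $\la_0$, the point $c$ neither escapes nor tends to an attracting cycle. We assume that one of the following holds.

\begin{itemize}
\item[-] {\em Escaping case:} $-c$ escapes. We put $\xi=\xi^-$ and $\ell=G^-(\la_0)$.
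\item[-] {\em Attracting case:} $-c$ tends to an attracting cycle, which continues as $p_0(\la),\ldots,p_{q-1}(\la)$. We let $\xi$ be its multiplier and put $\ell=1$.
\end{itemize}

Define $Z_n$ in a small ball $W$ around $\la_0$, with $\log R=2\ell$. The next lemma is an application of the standard surgery principle of \cite{sh}.

\begin{lem}\label{lem:surgery}
There exist $r,\kappa>0$ and a neighborhood $W'$ of $\la_0$ with the following property. For every $n$ and every $\la\in Z_n\cap W'$, there is a holomorphic map $t\mapsto\la_t$ from $\set{|t|<r}$ to $Z_n$, taking the value $\la$ at $t=0$, such that $\big|\frac d{dt}\xi(\la_t)\big|\geq\kappa$ at $t=0$.
\end{lem}

\begin{proof}
We use concentric disks $D'\Subset D$ in the dynamical plane, and a function $\chi\in C_c^\infty(D)$ equal to $1$ on $D'$. The disks will be so small that $f_{\la_0}$ has no critical point on the closure of $A=D\setminus D'$.

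In the escaping case, center $D$ at the critical point $-c$ of $f_{\la_0}$, with $|G_{\la_0}-\ell|<\ell/10$ on $\overline D$. Set
$$F_t=f_\la+t\chi.$$
In the attracting case, number the cycle so that $p_1,\ldots,p_{q-1}$ are not critical at $\la_0$. Center $D$ at $p_0(\la_0)$, with $f_{\la_0}^q(\overline D)\subset D'$ and $f_{\la_0}^j(\overline D)\cap\overline D=\emptyset$ for $0<j<q$. Set
$$F_t=f_\la+t\,(z-p_0(\la))\chi.$$

For $\la$ close to $\la_0$ and $|t|<r$ small, $F_t$ is quasiregular and is holomorphic off $A$. Its Beltrami coefficient is bounded by $1/2$ and holomorphic in $t$. Moreover, an $F_t$-orbit that has entered $D$ never visits $A$ at a later time.

If in addition $\la\in Z_n$, then the orbit of $c$ avoids $D$. Indeed, in the escaping case $G_\la(a_j)=2\ell\,3^{j-n}$, and in the attracting case $c$ escapes while $D$ lies in the basin of the cycle.

Define $\beta_t$ to be the Beltrami coefficient of $F_t$ on $A$. Extend it, by pulling back under iterates of $f_\la$, to the points whose first visit to $D$ is in $A$, and by $0$ elsewhere. Then $\beta_t$ is $F_t$-invariant, bounded by $1/2$, and holomorphic in $t$. It vanishes on $D'$ and on $Y=\set{G_\la>3\ell/2}$. By Ahlfors--Bers \cite{ab}, it is the Beltrami coefficient of a quasiconformal map $\Phi_t(z)=z+o(1)$ depending holomorphically on $t$.

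The map $\Phi_t\circ F_t\circ\Phi_t^{-1}$ is a monic centered cubic polynomial, with critical point $\Phi_t(c)$ and corresponding critical value $\Phi_t(v)$. So it equals $f_{\la_t}$, where $\la_t=(\Phi_t(c),\Phi_t(v))$. As $\Phi_t$ is univalent outside a fixed disk, $\la_t$ is uniformly bounded by Koebe's theorem. After reducing $W'$ and $r$, the Schwarz lemma shows that $\la_t$ stays in $W$.

On $Y$ we have $\varphi_{\la_t}\circ\Phi_t=\varphi_\la$. Since the orbit of $c$ avoids $D$,
$$a_n(\la_t)=\Phi_t(a_n(\la))=\Phi_t(b(\la))=b(\la_t),$$
that is, $\la_t\in Z_n$. Finally, in the two respective cases,
$$\xi(\la_t)=\varphi_\la(f_\la(-c)+t)\qquad\text{and}\qquad\xi(\la_t)=\xi(\la)+t\prod_{j=1}^{q-1}f_\la'(p_j(\la)),$$
the second formula because $\Phi_t$ is conformal on $D'$. Both derivatives at $t=0$ are bounded away from $0$ for $\la$ near $\la_0$.
\end{proof}

\begin{prop}\label{prop:uniform}
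The current $T^+$ is uniformly laminar near $\la_0$.
\end{prop}

\begin{proof}
By \eqref{eq:cv}, $\la_0$ is a limit of points of $\bigcup Z_n$. The lemma and Cauchy's estimates then give $d\xi(\la_0)\neq0$. Choose coordinates $(x,y)$ centered at $\la_0$ with $x=\xi-\xi(\la_0)$. By the inverse function theorem, each disk of the lemma contains a graph over the $x$-axis through $\la$, of uniform size and uniformly bounded slope.

Hence there are bidisks $B\subset B'$ centered at $\la_0$, with a common base, such that every point of $Z_n\cap B$ lies on a graph over this base contained in $Z_n\cap B'$. We may assume that these graphs stay away from the horizontal boundary of $B'$, so they belong to a fixed compact family. Give each of them weight $3^{-n}$ times its multiplicity in $Z_n$. The total weight is bounded, by \eqref{eq:cv}. In the limit we obtain a measure $\nu$ on graphs such that $S=\int[\Gamma]\,d\nu(\Gamma)$ satisfies $S\leq T^+$ in $B'$ and $S=T^+$ in $B$.

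It remains to see that the graphs in $\supp\nu$ are disjoint. The function
$$u(x,y)=\int\log|y-\Gamma(x)|\,d\nu(\Gamma)$$
is a potential of $S$, so $G^+=u+w$ with $w$ plurisubharmonic. A graph $\Gamma_0\in\supp\nu$ is contained in $\supp T^+$, where $G^+=0$. Therefore $u$ is harmonic on $\Gamma_0$, which means that $\nu$-almost every $\Gamma$ misses $\Gamma_0$. By Hurwitz' theorem, every $\Gamma\in\supp\nu$ is equal to $\Gamma_0$ or disjoint from it.
\end{proof}

\subsection{Transverse measure and the remaining components}

\begin{proof}[Proof of Theorem \ref{theo:lamin}]
At a point of $\supp T^+\setminus\C$, the critical point $-c$ escapes. So Proposition \ref{prop:uniform} gives both uniform laminarity statements.

The leaves outside $\C$ are transverse to the slices, and the transverse measure on a slice $L$ is $T^+\wedge[L]=dd^c(G^+|_L)$. By Corollary \ref{cor:typical} applied to $L$, it is carried by typical parameters. Now let $\la\in\C^+\cap L$ belong to a component that is not a point. By (b), the orbit of $c$ lies in finitely many components of $K_\la$. Since $-c$ escapes, $K_\la$ has infinitely many components, and each of them meets $J_\la$. So $\la$ is not typical, and assertion i.\ follows.

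Finally, let $W\Subset\Int(\C^-)$ be a ball. There $G^-=0$, so $Z_n$ is defined in $W\cap\set{G^+>0}$ by the equation $(\xi^+)^{3^{n-1}}=R$. By (a), it is reduced, smooth and of genus zero. By \eqref{eq:cv} and (c), $T^+$ is laminar in $W$.
\end{proof}

\begin{thebibliography}{MSS}

\bibitem[AB]{ab} L. Ahlfors, L. Bers. {\em Riemann's mapping theorem for variable metrics.} Ann. of Math. 72 (1960), 385--404.

\bibitem[BS]{bs} E. Bedford, J. Smillie. {\em Polynomial diffeomorphisms of $\cc^2$. III.} Math. Ann. 294 (1992), 395--420.

\bibitem[BBD]{bbd} F. Berteloot, F. Bianchi, C. Dupont. {\em Dynamical stability and Lyapunov exponents for holomorphic endomorphisms of $\mathbb P^k$.} Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 215--262.

\bibitem[BJX]{bjx} F. Bianchi, Z. Ji, J. Xie. {\em Equilibrium webs and stability for arbitrary families of endomorphisms of projective spaces.} arXiv:2611.06211.

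\bibitem[BH1]{bh1} B. Branner, J. H. Hubbard. {\em The iteration of cubic polynomials. I.} Acta Math. 160 (1988), 143--206.

\bibitem[BH2]{bh2} B. Branner, J. H. Hubbard. {\em The iteration of cubic polynomials. II.} Acta Math. 169 (1992), 229--325.

\bibitem[DeM]{demarco} L. DeMarco. {\em Dynamics of rational maps: a current on the bifurcation locus.} Math. Res. Lett. 8 (2001), 57--66.

\bibitem[dT1]{dt1} H. De Th\'elin. {\em Sur la laminarit\'e de certains courants.} Ann. Sci. \'Ec. Norm. Sup\'er. 37 (2004), 304--311.

\bibitem[dT2]{dt2} H. De Th\'elin. {\em The bifurcation measure is exponentially mixing.} arXiv:2405.01939.

\bibitem[DDS]{dds} T.-C. Dinh, R. Dujardin, N. Sibony. {\em On the dynamics near infinity of some polynomial mappings in $\cc^2$.} Math. Ann. 333 (2005), 703--739.

\bibitem[Du1]{du03} R. Dujardin. {\em Laminar currents in $\mathbb P^2$.} Math. Ann. 325 (2003), 745--765.

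\bibitem[Du2]{du04} R. Dujardin. {\em Sur l'intersection des courants laminaires.} Publ. Mat. 48 (2004), 107--125.

\bibitem[Du3]{du} R. Dujardin. {\em Cubic polynomials: a measurable view on parameter space.} arXiv:math/0605687.

\bibitem[DF]{df} R. Dujardin, C. Favre. {\em Distribution of rational maps with a preperiodic critical point.} Amer. J. Math. 130 (2008), 979--1032.

\bibitem[GT]{gt} D. Gilbarg, N. Trudinger. {\em Elliptic partial differential equations of second order.} Second edition, Springer, 1983.

\bibitem[GS]{gs} J. Graczyk, G. \'Swi\c{a}tek. {\em Harmonic measure and expansion on the boundary of the connectedness locus.} Invent. Math. 142 (2000), 605--629.

\bibitem[JX]{jx} Z. Ji, J. Xie. {\em Genus and gonality of small curves, dynamical uniform boundedness, and bifurcation.} arXiv:2607.12561.

\bibitem[Ly]{ly} M. Lyubich. {\em Some typical properties of the dynamics of rational mappings.} Russian Math. Surveys 38 (1983), no. 5, 154--155.

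\bibitem[MSS]{mss} R. Ma\~n\'e, P. Sad, D. Sullivan. {\em On the dynamics of rational maps.} Ann. Sci. \'Ec. Norm. Sup\'er. 16 (1983), 193--217.

\bibitem[McM]{mcm} C. McMullen. {\em Complex dynamics and renormalization.} Ann. of Math. Studies 135, Princeton, 1994.

\bibitem[Sh]{sh} M. Shishikura. {\em On the quasiconformal surgery of rational functions.} Ann. Sci. \'Ec. Norm. Sup\'er. 20 (1987), 1--29.

\bibitem[Sm]{sm} S. Smirnov. {\em Symbolic dynamics and Collet--Eckmann conditions.} Internat. Math. Res. Notices (2000), no. 7, 333--351.

\end{thebibliography}

\end{document}
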